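\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{{\rm Tr}^m_1}

\begin{document}

\title{\bf A Short Proof that the Cyclic Code $\C_{1,3,13}$ Has the
Weight Distribution of the Triple-Error-Correcting BCH Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}} Let $m\geq 5$ be odd and let $\alpha$ be a
primitive element of $\F_{2^m}$. Zeng, Shan and Hu showed that the
binary cyclic code of length $2^m-1$ with zeros $\alpha$, $\alpha^3$,
$\alpha^{13}$ has the same weight distribution as the
triple-error-correcting primitive BCH code. A short self-contained
proof is given. The minimum distance is bounded by splitting a locator
polynomial into two cubics. The weight divisibility of the dual code
follows by summing one inequality for an explicit function given by
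thirteen small integers. No computer is needed.
\end{quote}

\section{Introduction}

Let $\alpha$ be a primitive element of $\F_{2^m}$, and write
$\C_{1,d_1,d_2}$ for the binary cyclic code of length $2^m-1$ with
zeros $\alpha$, $\alpha^{d_1}$, $\alpha^{d_2}$. The
triple-error-correcting primitive BCH code is $\C_{1,3,5}$. For odd
$m$, its weight distribution is shared by several other codes of this
form, among them those of Kasami \cite{K71} and of Chang et al.\
\cite{CGHK}. Hollmann and Xiang \cite{HX} reduced such statements to
two properties: the code has minimum distance at least $7$, and the
weights of its dual are divisible by $2^{\frac{m-1}{2}}$.

Zeng, Shan and Hu \cite{ZSH} established both properties for
$\C_{1,3,13}$. For the first, they evaluated four determinants of
orders $6$ and $7$ and used the known minimum distances of
$\C_{1,3,5}$ and $\C_{1,3,9}$. For the second, they carried out a long
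case analysis of the walks in a computer-generated directed graph with
$40$ vertices and $320$ arcs.

The second property has also appeared in arithmetic geometry. It
follows from the supersingularity of the curves
$y^2+y=x^{13}+ax^3+bx$, proved by Scholten and Zhu \cite{SZ}. Blache
\cite{Bl} recovered this family by a method that reduces the question
to an exhaustive search through modular equations of length at most
$12$. The pair $\{13,3\}$ is also an exceptional case in the
classification by Katz and Tiep of families of exponential sums with
finite monodromy \cite[Theorem 11.2.3]{KT}; see \cite{GR} for its
formulation as an inequality between digit sums.

This paper gives a short proof of the theorem of \cite{ZSH} that uses
none of these results. We keep the reduction to two properties and
replace the proof of each. The main point is an explicit function $h$
on the positive integers that grows by at least $1$ when its argument
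is doubled, and by at most $2$ when $1$, $3$ or $13$ is added to its
argument. With this function, no walks need to be examined and no
search is needed. The two general lemmas that we use are known, and we
include their short proofs. Apart from basic algebra, only the
MacWilliams identity is assumed.

Section 2 states the results and deduces the theorem. Section 3 treats
the minimum distance and Section 4 the weight divisibility. Section 5
contains some closing remarks, and the appendices prove the two known
lemmas.

\section{Preliminaries and the Results}

Throughout, $m\geq5$ is odd, $q=2^m$, $n=q-1$, and $\Tr$ is the trace
from $\F_q$ to $\F_2$. We index coordinates by $\F_q^*$. For a
positive integer $d$, a subset of $\F_q^*$ is then the support of a
codeword of $\C_{1,3,d}$ exactly when the sums of $x$, of $x^3$ and of
$x^d$ over it all vanish. Hence $\C_{1,3,d}^\perp$ consists of the
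words
$${\bf c}(u)=\big(\Tr(u_1x+u_2x^3+u_3x^d)\big)_{x\in\F_q^*},\qquad
u=(u_1,u_2,u_3)\in\F_q^3 .$$
The Hamming weight of a word ${\bf c}$ is denoted by $wt({\bf c})$.

The first lemma is a form of the criterion of Hollmann and Xiang. It
is proven in Appendix A.

\medskip
{\bf Lemma 1:} (\cite{HX}) For fixed $m$, all codes $\C_{1,3,d}$ that
have minimum distance at least $7$, and whose dual weights are all
divisible by $2^{\frac{m-1}{2}}$, have the same weight distribution.
\medskip

We verify these hypotheses for $d=13$ and, at almost no extra cost,
for the classical case $d=5$.

\medskip
{\bf Proposition 1:} For $d\in\{5,13\}$, the code $\C_{1,3,d}$ has
minimum distance at least $7$.
\medskip

Divisibility is obtained from one half of McEliece's theorem, which is
proven in Appendix B.

\medskip
{\bf Lemma 2:} (\cite{M}) Let $L$ be a positive integer. Suppose that
every congruence
\begin{equation}\label{cong}
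\sum_{j=1}^{l}e_j2^{i_j}\equiv0\pmod{2^m-1},\qquad
l\geq1,\quad e_j\in\{1,3,d\},\quad 0\leq i_j<m,
\end{equation}
has $l\geq L$ terms. Then all weights of $\C_{1,3,d}^\perp$ are
divisible by $2^{L-1}$.

\medskip
{\bf Proposition 2:} For $d\in\{5,13\}$, every congruence (\ref{cong})
satisfies $2l\geq m$.
\medskip

Since $m$ is odd, Proposition 2 allows us to take $L=\frac{m+1}{2}$ in
Lemma 2. Together with Proposition 1, this shows that $\C_{1,3,5}$ and
$\C_{1,3,13}$ both satisfy the hypotheses of Lemma 1, and the main
theorem follows.

\medskip
{\bf Theorem 1:} (\cite{ZSH}) For every odd $m\geq5$, the codes
$\C_{1,3,13}$ and $\C_{1,3,5}$ of length $2^m-1$ have the same weight
distribution.

\section{Minimum Distance of $\C_{1,3,13}$}

As $m$ is odd, $X^2+X+1$ has no root in $\F_q$. Thus, for
$y,z\in\F_q$,
\begin{equation}\label{aniso}
y^2+yz+z^2=0\quad\Longrightarrow\quad y=z=0 .
\end{equation}

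{\bf Proof of Proposition 1:} Suppose that some nonzero codeword has
weight at most $6$. List its support, padded with zeros, as
$x_1,\ldots,x_6\in\F_q$, and put
$$\Lambda(X)=\prod_{i=1}^6(X+x_i)=X^6+\sigma_1X^5+\cdots+\sigma_6,
\qquad p_k=\sum_{i=1}^6x_i^k .$$
Then $p_1=p_3=p_d=0$, and $p_{2k}=p_k^2$ gives $p_2=p_4=p_6=p_8=0$.
Newton's identities in characteristic $2$ read
$$p_k=\sigma_1p_{k-1}+\cdots+\sigma_{k-1}p_1+k\sigma_k
\qquad(\sigma_j=0\mbox{ for }j>6).$$
For $k=1,3,5$ they give $\sigma_1=\sigma_3=0$ and $p_5=\sigma_5$. The
derivative of $\Lambda$ is therefore the constant $\sigma_5$. Every
element of the support is a simple root of $\Lambda$, so
$\sigma_5\neq0$. For $d=5$ this is already a contradiction.

Let $d=13$. For $k=7,9,11,13$ we have $p_{k-5}=0$, so
$p_k=\sigma_2p_{k-2}+\sigma_4p_{k-4}+\sigma_6p_{k-6}$. This gives in
turn
$$p_7=\sigma_5\sigma_2,\quad
p_9=\sigma_5(\sigma_2^2+\sigma_4),\quad
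p_{11}=\sigma_5(\sigma_2^3+\sigma_6),\quad
p_{13}=\sigma_5(\sigma_2^4+\sigma_2^2\sigma_4+\sigma_4^2).$$
Since $p_{13}=0$, (\ref{aniso}) yields $\sigma_2=\sigma_4=0$. Now
divide the six linear factors of $\Lambda$ into two groups of three:
$$X^6+\sigma_5X+\sigma_6=(X^3+aX^2+bX+c)(X^3+a'X^2+b'X+c').$$
Comparing the coefficients of $X^5$, $X^4$, $X^3$ and $X^2$, we get
$$a'=a,\qquad b+b'=a^2,\qquad c+c'=a(b+b'),\qquad bb'=a(c+c').$$
Hence $bb'=a^2(b+b')=b^2+b'^2$, and $b=b'=0$ by (\ref{aniso}). But then
$\sigma_5=bc'+b'c=0$, a contradiction. \quad$\blacksquare$

\medskip
{\bf Remark 1:} Applying Newton's identities to a locator polynomial
is a classical technique; see \cite{ACS}. The quadratic form in
(\ref{aniso}) also occurs in the determinants of \cite{ZSH}.

\section{Divisibility of Weights in $\C_{1,3,13}^\perp$}

{\bf Lemma 3:} For $d\in\{5,13\}$ there is a function $h$ such that,
for all integers $z\geq1$,
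\begin{enumerate}
\item[(i)] $h(2z)\geq h(z)+1$;
\item[(ii)] $h(z+e)\leq h(z)+2$ for each $e\in\{1,3,d\}$.
\end{enumerate}

{\bf Proof:} For $d=5$, take $h(z)=w(z-1)$, where $w$ is the binary
digit sum. Then (i) holds because $2z-1=2(z-1)+1$, and (ii) holds
because $w$ is subadditive and $w(e)\leq2$.

For $d=13$, define $h(0),\ldots,h(12)$ by the row $h(r)$ of Table 1,
and extend $h$ by the rule
\begin{equation}\label{rule}
h(z+13)=h(z)+2\qquad(z\geq0).
\end{equation}
The other three rows are read off from this definition.

\begin{table}[htbp]
\caption{The function $h$ for $d=13$}
\begin{center}
\begin{tabular}{|c|ccccccccccccc|}\hline
$r$      &0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$h(r)$   &0&0&1&2&2&1&3&1&3&2&2&3&4\\ \hline
$h(r+1)$ &0&1&2&2&1&3&1&3&2&2&3&4&2\\
$h(r+3)$ &2&2&1&3&1&3&2&2&3&4&2&2&3\\
$h(2r)$  &0&1&2&3&3&2&4&2&4&3&3&4&5\\ \hline
\end{tabular}
\end{center}
\end{table}

Write $z=13k+r$ with $0\leq r\leq12$. By (\ref{rule}),
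$$h(z+e)-h(z)=h(r+e)-h(r),\qquad h(2z)-h(z)=2k+h(2r)-h(r).$$
The first difference equals $2$ for $e=13$, and the table shows that
it is at most $2$ for $e=1$ and $e=3$. The second difference equals
$2k+1$ if $r\geq1$, again by the table. If $r=0$, it equals
$2k\geq2$. \quad$\blacksquare$

\medskip
{\bf Proof of Proposition 2:} Given (\ref{cong}), let $l_i$ be the
number of indices $j$ with $i_j=i$, and let $E_i$ be the sum of the
corresponding $e_j$. Then $\sum_{i=0}^{m-1}2^iE_i=(2^m-1)z_0$ for some
integer $z_0\geq1$. Define $z_1,\ldots,z_m$ by $2z_{i+1}=z_i+E_i$, so
that
$$2^iz_i=z_0+\sum_{k=0}^{i-1}2^kE_k=2^mz_0-\sum_{k=i}^{m-1}2^kE_k
\qquad(0\leq i\leq m).$$
The middle expression shows that $z_i>0$. The last one shows that
$z_i$ is an integer and that $z_m=z_0$. Applying Lemma 3 (i) once and
Lemma 3 (ii) $l_i$ times, we obtain
$$h(z_{i+1})+1\leq h(2z_{i+1})=h(z_i+E_i)\leq h(z_i)+2l_i .$$
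Sum this over $0\leq i<m$. The values of $h$ cancel because $z_m=z_0$,
and $m\leq2l$ remains. \quad$\blacksquare$

\medskip
{\bf Remark 2:} Table 1 can be found by hand. Impose (\ref{rule}) and
$h(0)=h(1)=0$, and ask for equality in (i) when $1\leq z\leq12$. The
remaining values are then forced along the cycle
$1,2,4,8,3,6,12,11,9,5,10,7$ of doubling modulo $13$: the value falls
by $1$ when $13$ has to be subtracted, and rises by $1$ otherwise.
Each case occurs six times, so the cycle closes up. Equivalently,
$h(r)=w(5r-1)-1$ for $1\leq r\leq12$.

\medskip
{\bf Remark 3:} The integers $z_i$ are cyclic carries of the kind used
in \cite{HX} and \cite{Bl}. Bounding the mean cost of a cycle by a
potential function is a standard device in combinatorial optimization.
Cheng \cite{Ch} applies it to the carries of a different congruence,
with a potential found by a finite search. What is specific here is
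the function of Lemma 3. It is defined on all positive integers, so
the carries do not have to be bounded.

\section{Concluding Remarks}

The exponent $13$ enters the proof in only two places: the formula for
$p_{13}$ in Section 3 and the thirteen values of $h$ in Section 4. The
argument of Section 4 uses neither the parity of $m$ nor the
particular exponents, except through Lemma 3. Thus, for any set of
positive exponents admitting a function with properties (i) and (ii),
the corresponding trace code of length $2^m-1$ has all its weights
divisible by $2^{\lceil m/2\rceil-1}$, for every $m$.

\section*{Appendix A: The Proof of Lemma 1}

We use the standard method of power moments. Let $\C_{1,3,d}$ satisfy
the hypotheses, and put
$$S(u)=\sum_{x\in\F_q}(-1)^{\Tr(u_1x+u_2x^3+u_3x^d)}
=q-2\,wt({\bf c}(u)).$$
By orthogonality of characters, $\sum_uS(u)^j=q^3N_j$, where $N_j$ is
the number of tuples $(x_1,\ldots,x_j)\in\F_q^j$ with
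$\sum x_i=\sum x_i^3=\sum x_i^d=0$, and $N_0=1$. In such a tuple, the
nonzero elements that occur an odd number of times form the support of
a codeword of weight at most $j$. So for $j\leq6$, $N_j$ counts
exactly the tuples in which each nonzero element occurs an even number
of times. This count does not depend on $d$, and
$$N_2=q,\qquad N_4=q+3q(q-1),\qquad N_6=q+15q(q-1)+15q(q-1)(q-2).$$
Consequently,
\begin{align*}
\sum_{u\in\F_q^3}S(u)^2\big(S(u)^2-2q\big)\big(S(u)^2-8q\big)
&=q^3(N_6-10qN_4+16q^2N_2)\\
&=q^4(q-2)(q-8).
\end{align*}
The right side is the term $u=0$, since $S(0)=q$. Hence the terms with
$u\neq0$ sum to zero. By the divisibility hypothesis,
$S(u)=y\sqrt{2q}$ for an integer $y$, and the corresponding term is
$8q^3y^2(y^2-1)(y^2-4)\geq0$. It follows that
$$S(u)\in\big\{0,\ \pm\sqrt{2q},\ \pm\sqrt{8q}\big\}
\qquad\mbox{for all }u\neq0 .$$
As $\sqrt{8q}<q$, the linear map $u\mapsto{\bf c}(u)$ is injective.
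The frequencies of the five values satisfy the nonsingular Vandermonde
system given by $\sum_{u\neq0}S(u)^j=q^3N_j-q^j$ for $0\leq j\leq4$,
so they do not depend on $d$. Thus the weight distribution of
$\C_{1,3,d}^\perp$ does not depend on $d$. The weight distribution of
a binary linear code is determined by that of its dual, by the
MacWilliams identity \cite[Chapter 5]{MS}, and the lemma follows.
\quad$\blacksquare$

\section*{Appendix B: The Proof of Lemma 2}

The argument is essentially Wilson's \cite{W}. Let $\mathbb{Z}_2$ be
the ring of $2$-adic integers and $R$ its unramified extension with
residue field $\F_q$. For $x\in\F_q$, let $\hat x\in R$ be the lift of
$x$ with $\hat x^q=\hat x$. Fix $u$ and put
$$T(x)=\sum_{i=0}^{m-1}\Big((\hat u_1\hat x)^{2^i}
+(\hat u_2\hat x^3)^{2^i}+(\hat u_3\hat x^d)^{2^i}\Big).$$
This is a trace from $R$, so it lies in $\mathbb{Z}_2$. Modulo $2$ it
is the coordinate of ${\bf c}(u)$ at $x$.

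For $1\leq l<L$, the hypothesis says that $T(x)^l$ expands into
monomials $\hat x^k$ with $n\nmid k$. As $\hat x$ runs through the
$n$-th roots of unity, we get $\sum_{x\in\F_q^*}T(x)^l=0$. The
polynomial
$$P(t)=\sum_{l=0}^{L-1}(-2)^l\binom{t}{l}\in\mathbb{Q}[t]$$
has degree less than $L$ and constant term $1$, so
$\sum_{x\in\F_q^*}P(T(x))=n$. On the other hand, expanding $(1-2)^t$
shows that $P(t)\equiv(-1)^t\pmod{2^L}$ for all integers $t\geq0$, and
hence by continuity for all $t\in\mathbb{Z}_2$. Therefore
$$n\equiv\sum_{x\in\F_q^*}(-1)^{T(x)}=n-2\,wt({\bf c}(u))\pmod{2^L},$$
and $2^{L-1}$ divides $wt({\bf c}(u))$. \quad$\blacksquare$

\end{document}
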